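\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[The Green packing constant]
{On the Green packing constant of a hyperbolic surface near the
boundary of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq 2$, with its metric
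of curvature $-1$ and area form $dA$. Put $\chi=2g-2$, so that
$d\sigma=dA/(2\pi\chi)$ is a probability measure. We write $\sys(X)$ for
the length of the shortest closed geodesic and
$0<\lambda_1\leq\lambda_2\leq\cdots$ for the positive eigenvalues of
$-\Delta$. The Green function is normalized by
\[
\Delta_xG(x,y)\,dA=2\pi(\delta_y-\sigma),\qquad
\int_XG(x,y)\,d\sigma(x)=0.
\]
Thus $G(x,y)$ behaves like $\log\dist(x,y)$ near the diagonal. Define
\begin{equation}\label{packing}
\Phi_N(X)=\inf_{y_1,\dots,y_N\in X}\ \max_{x\in X}\
\sum_{j=1}^NG(x,y_j),\qquad \Phi(X)=\sup_{N\geq1}\Phi_N(X).
\end{equation}
The points $y_j$ need not be distinct. We call $\Phi(X)$ the Green
packing constant of $X$.

These numbers can be expressed by holomorphic sections. Let $L$ be a
holomorphic line bundle of degree $N\geq1$ and put
\[
m=N/\chi .
\]
We always give $L$ a Hermitian metric of constant curvature, which means
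that $\Delta\log|s|=-m$ for every local holomorphic frame $s$. Let
\[
\Phi(L)=\inf_{0\neq s\in H^0(X,L)}
\Big(\log\max_X|s|-\int_X\log|s|\,d\sigma\Big).
\]
If $s$ has the zeros $y_1,\dots,y_N$, then
$\sum_jG(\cdot,y_j)=\log|s|-\int\log|s|\,d\sigma$ by the
Poincar\'e--Lelong formula. Hence
\begin{equation}\label{pl}
\Phi_N(X)=\inf_{\deg L=N}\Phi(L).
\end{equation}

On the sphere and on flat tori, bounds independent of $N$ are due to
Etayo, Hedenmalm and Ortega-Cerd\`a (see \cite[\S1.1]{HX}). Hedenmalm and
Xie \cite[Theorem 1.4.1]{HX} proved that the packing constant is finite
for every compact Riemann surface and every smooth positive area form.
They gave one proof by quantitative transversality and another by
spectral designs, and they studied the related exponential energies in
\cite{HX2}. Their bound is uniform in families of bounded geometry, but
it gives no information when the systole tends to zero. In
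\cite[Problem 12.1.1]{HX} they ask how, for a fixed genus $g\geq 2$, the
constant depends on the geometry of the surface, especially near the
boundary of the moduli space.

We solve this problem for the hyperbolic area form. (Other area forms are
not considered here.) We find the order of $\Phi(X)$ on the whole moduli
space, and its value up to a bounded error when one geodesic is pinched.
When $N$ is at least a fixed multiple of the genus, we compute $\Phi(L)$
for every line bundle, with an error which is independent of $X$, of $L$
and of $g$.

Several of the tools come from earlier work. Lu \cite{Lu} expanded
pluricanonical sections on a collar into Laurent modes, corrected a
truncated mode to a global section, and found that the Bergman function
can be arbitrarily small in the collar. The modes were analyzed in more
detail by Auvray, Ma and Marinescu \cite{AMM} for cusps and by Sun
\cite{Sun} for collars. The boundedness of the weighted Bergman
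projection in the supremum norm goes back to Bers \cite{Bers}. Adding
peak functions with random coefficients is an idea of Ryll and
Wojtaszczyk \cite{RW}. We combine these with an evaluation of the
logarithmic integral of the dominant mode, uniform in the length and the
holonomy of the collar. No transversality is needed.

In \S2 we study one collar and obtain a lower bound for $\Phi(L)$. The
matching upper bound is proved in \S3. In \S4 we minimize over the line
bundle. Small values of $N$, which turn out to govern $\Phi(X)$, are
treated in \S5 for all surfaces and more precisely in \S6 for surfaces
with one short geodesic.

Our results are as follows.

\begin{theorem}\label{order}
For each $g\geq2$ there is a constant $C_g$ such that every $X$ of genus
$g$ satisfies
\[
C_g^{-1}E(X)\leq\Phi_1(X)\leq\Phi(X)\leq C_gE(X),
\]
where
\[
E(X)=\frac1{\lambda_2}+\log\Big(e+\frac1{\sys(X)}\Big).
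\]
\end{theorem}

So $\Phi$ tends to infinity along every degeneration. Note that the
eigenvalue which occurs is the second positive one.

\begin{theorem}\label{onenode}
Suppose that $X$ has a simple closed geodesic of length $\ell\leq1$ and
that all the other simple closed geodesics have length at least $\eps>0$.
Then
\[
\Big|\Phi(X)-\frac1{2g-2}\log\frac1\ell\Big|\leq C(g,\eps).
\]
\end{theorem}

Let $\cS$ be the set of simple closed geodesics $\gamma$ of length
$\ell_\gamma\leq1$. For $\gamma\in\cS$ put $b_\gamma=m\ell_\gamma/2\pi$,
and write the holonomy of the Chern connection of $L$ along $\gamma$ as
$e^{\pm2\pi i\theta_\gamma}$ with $0\leq\theta_\gamma\leq\frac12$. Define
\begin{equation}\label{psi}
\psi(b,\theta)=\log H+\log\Big(H+\frac\theta b\Big),\qquad
H=\log\Big(e+\frac1{\theta+b}\Big).
\end{equation}
Throughout the paper $m_0=6400$.

\begin{theorem}\label{bundle}
There is an absolute constant $C$ such that, for every $X$ of genus
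$g\geq2$ and every $L$ of degree $N\geq m_0\chi$,
\[
\Big|\Phi(L)-\frac1\chi\sum_{\gamma\in\cS}
\psi(b_\gamma,\theta_\gamma)\Big|\leq C.
\]
\end{theorem}

In particular $\Phi(L)$ is bounded by an absolute constant as soon as
$m\geq\max(m_0,1/\sys(X))$, whatever the genus and the spectral gap.

Call a subset $\cZ\subset\cS$ \emph{$N$-balanced} if $N\sigma(Y)$ is an
integer for every component $Y$ of
$X\setminus\bigcup_{\gamma\in\cZ}\gamma$. The empty set is always
$N$-balanced. For $\beta>0$, the optimal $\beta$-Bergman energy of
\cite{HX} is
\[
\Theta_{N,\beta}(X)=\inf_{y_1,\dots,y_N}
\int_X\exp\Big(\beta\sum_jG(x,y_j)\Big)d\sigma(x).
\]

\begin{theorem}\label{degree}
Let $N\geq m_0\chi$ and $h_\gamma=\log(e+1/b_\gamma)$. Then, with an
absolute constant $C$,
\[
\Big|\Phi_N(X)-\frac1\chi\min_{\cZ}
\Big(2\sum_{\gamma\in\cZ}\log h_\gamma
+\sum_{\gamma\in\cS\setminus\cZ}h_\gamma\Big)\Big|\leq C\log g,
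\]
where $\cZ$ runs over the $N$-balanced sets. If also $m\geq2/\beta$,
then
\[
\Phi_N(X)-C_\beta\leq\frac1\beta\log\Theta_{N,\beta}(X)\leq\Phi_N(X),
\]
where $C_\beta$ depends only on $\beta$.
\end{theorem}

For example, fix $g$ and $N\geq m_0\chi$, and pinch one geodesic. If it
cuts off a piece $Y$ with $N\sigma(Y)\notin\Z$, then
$\Phi_N=\frac1{2g-2}\log\frac1\ell+O(1)$. In all other cases
$\Phi_N=\frac1{g-1}\log\log\frac1\ell+O(1)$.

\section{A lower bound from the collars}

In \S\S2--4, the letter $C$ and the symbol $O(1)$ refer to absolute
constants.

Fix $\gamma\in\cS$. Write $\ell=\ell_\gamma$, $a=\ell/2\pi$, $b=ma$ and
$\theta=\theta_\gamma$. The annular cover $A$ of $X$ associated with
$\gamma$ has the metric
\[
d\rho^2+\kappa^2d\omega^2,\qquad \kappa=a\cosh\rho,\qquad
\rho\in\R,\quad\omega\in\R/2\pi\Z .
\]
We use the following facts from \cite[Theorems 4.1.1 and 4.1.6]{Buser}.
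The set $\cS$ has at most $3\chi/2$ elements. The collars
$\mathcal C_\gamma=\{|\sinh\rho|\leq1/\sinh(\ell/2)\}$ embed in $X$ and
are pairwise disjoint. Outside their interiors $\inj\geq\frac12$, and in
$\mathcal C_\gamma$
\begin{equation}\label{inj}
\sinh\inj=\sinh(\ell/2)\cosh\rho\geq\pi\kappa .
\end{equation}

Put $t=a^{-1}\arctan\sinh\rho$ and $p=b\sinh\rho$. Then $t+i\omega$ is a
holomorphic coordinate, the metric is $\kappa^2(dt^2+d\omega^2)$, and
\begin{equation}\label{coord}
\kappa=\frac{\sqrt{p^2+b^2}}m,\qquad
dt=\frac{m\,dp}{p^2+b^2},\qquad
d\rho=\frac{dp}{\sqrt{p^2+b^2}},\qquad
dA=\frac{dp\,d\omega}m .
\end{equation}
After integration in $\omega$, the measure $\sigma$ becomes $dp/N$. Since
$\ell\leq1$, the collar contains $\{|p|\leq m/4\}$, and
\begin{equation}\label{gap}
\dist\big(\{|p|\leq m/8\},\{|p|\geq m/4\}\big)\geq1/4\quad\text{in }A.
\end{equation}

For real $p$ and $\nu$ define
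\[
B(p,\nu)=\int_\nu^p\frac{q-\nu}{q^2+b^2}\,dq .
\]
This function vanishes for $p=\nu$ and increases when either variable
moves away from the other. By \eqref{coord},
\begin{equation}\label{slope}
\frac d{dt}\big(-mB(p,\nu)\big)=\nu-p,\qquad \Delta B(p,\nu)=1.
\end{equation}

The pull-back of $L$ to $A$ has a holomorphic frame $e$. The function
$\log|e|+mB(p,0)$ is harmonic, so it equals
$\alpha t+\operatorname{Re}F$ with $\alpha\in\R$ and $F$ holomorphic on
$A$. Multiply $e$ by $\exp(-F)$, by the integer powers of
$\exp(t+i\omega)$ and by suitable constants. We get holomorphic frames
$e_\nu$, indexed by $\nu\in\cN=\alpha+\Z$, with
\begin{equation}\label{modes}
|e_\nu|=\exp(-mB(p,\nu)).
\end{equation}
The connection form of $e_\nu$ restricts to $i\nu\,d\omega$ on $\gamma$.
Therefore $\theta=\dist(0,\cN)$. Put
\[
W(p)=\min_{\nu\in\cN}B(p,\nu).
\]
The minimum is attained at one of the two neighbors of $p$ in $\cN$.

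\begin{lemma}\label{integral}
For all $b>0$ and $0\leq\theta\leq\frac12$,
\[
W(p)\leq\frac1{2(p^2+b^2)},\qquad
\int_\R W(p)\,dp=\psi(b,\theta)+O(1).
\]
\end{lemma}

{\bf Proof.} For the first inequality take $\nu\in\cN$ with
$|\nu-p|\leq1$ on the side of $p$ away from $0$. This inequality also
proves the second assertion when $b$ is bounded below, since $\psi$ is
then bounded. So let $b$ be small. By symmetry we may assume
$\theta\in\cN$. The integral of $W$ outside $[\theta-1,\theta+1]$ is at
most $2$.

Let $H$ be as in \eqref{psi}, and put $r=\theta+b$, $M=H+\theta/b$ and
$h=\log(e+1/b)$. Directly from the definitions,
\begin{equation}\label{elem}
\theta H\leq1,\qquad H\leq h\leq H+\log(1+\theta/b)\leq M .
\end{equation}
We shall also use that $\int_0^1\min(K,c/x)\,dx=c\log K+O(1)$ for
$K\geq1$ and $\frac12\leq c\leq1$.

First let $p=\theta+x$ with $0<x\leq1$. Since
$\frac12(y+r)^2\leq(y+\theta)^2+b^2\leq(y+r)^2$ for $y\geq0$,
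\begin{align*}
\log(1+x/r)-1&\leq B(p,\theta)\leq2H,\\
\frac1{x+r}-1-\log\frac1x&\leq B(p,\theta+1)\leq\frac1x .
\end{align*}
If $H$ is large and $x\geq2/H$, the first line gives
$B(p,\theta)\geq H/2\geq1/x$, so that $W(p)=B(p,\theta+1)$. Hence
\begin{equation}\label{I1}
\int_\theta^{\theta+1}W\,dp=\log H+O(1).
\end{equation}
For bounded $H$ this follows from the upper bounds alone.

Next, for $0\leq p\leq\theta$ we have
$B(p,\theta-1)\geq B(0,-\theta)=B(0,\theta)\geq B(p,\theta)$. Thus
\begin{equation}\label{I2}
\begin{split}
\int_0^\theta W\,dp&=\int_0^\theta\frac{q(\theta-q)}{q^2+b^2}\,dq\\
&=\theta\log(1+\theta/b)+O(1)=\theta\log M+O(1).
\end{split}
\end{equation}
In the last step we used $1+\theta/b\leq M\leq H(1+\theta/b)$ and
\eqref{elem}.

Finally let $p=-x$ with $0<x\leq1-\theta$. Then
\begin{align*}
\frac\theta b\arctan\frac xb+\log\frac xb
&\leq B(p,\theta)\leq\frac{\pi\theta}b+h\leq5M,\\
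\frac{1-\theta}{x+b}-1-\log\frac1x
&\leq B(p,\theta-1)\leq\frac{1-\theta}x .
\end{align*}
As $b$ is small, $bM\leq1$. For $x\geq2/M$ the first line therefore gives
\[
B(p,\theta)\geq\frac\theta b+\log\frac2{bM}\geq\frac M2\geq\frac1x .
\]
The middle inequality is clear if $\theta/b\geq H$. Otherwise
$M\leq2h$, and the logarithm is at least
$\log(1/bh)\geq h/2\geq H/2$. So $W(p)=B(p,\theta-1)$ for $x\geq2/M$,
and
\begin{equation}\label{I3}
\int_{\theta-1}^0W\,dp=(1-\theta)\log M+O(1).
\end{equation}
The sum of \eqref{I1}, \eqref{I2} and \eqref{I3} is
$\psi(b,\theta)+O(1)$.
\qed

\medskip
For a function $u$ on $A$, let $\bar u$ denote its mean over the circles
$p=\text{const}$.

\begin{lemma}\label{means}
Let $s\neq0$ be a holomorphic section of $L$ over $A$ and $u=\log|s|$.
There are $c_\nu\in[-\infty,\infty)$ such that
\[
\bar u(p)=\max_{\nu\in\cN}\big(c_\nu-mB(p,\nu)\big),
\]
and the maximizing index changes only across circles containing a zero
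of $s$. Moreover:
\begin{enumerate}
\item if $|s|\leq1$ on $A$, then all $c_\nu\leq0$ and $\bar u\leq-mW$;
\item if $|s|\leq1$ for $|p|\leq3$, then $\bar u\leq-mW$ for $|p|\leq2$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Write $s=fe_\alpha$. By Jensen's formula, the circle mean of
$\log|f|$ is a convex, piecewise linear function of $t$ with integer
slopes, whose corners lie at the zeros of $f$. It is the maximum of its
linear pieces. With \eqref{slope} this gives the representation.

Evaluation at $p=\nu$ proves (1). In case (2) it gives $c_\nu\leq0$ for
$|\nu|\leq3$. For $\nu>3$ we have $c_\nu\leq mB(3,\nu)$, and
\[
B(p,\nu)-B(3,\nu)=\int_p^3\frac{\nu-q}{q^2+b^2}\,dq\geq B(p,3)\geq W(p)
\]
for $|p|\leq 2$, because $[p,3]$ contains a point of $\cN$. The case
$\nu<-3$ is symmetric.
\qed

\begin{prop}\label{lower}
For every line bundle $L$ of positive degree,
\[
\Phi(L)\geq\frac1\chi\sum_{\gamma\in\cS}\psi(b_\gamma,\theta_\gamma)
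-C\Big(1+\frac1m\Big).
\]
\end{prop}

{\bf Proof.} Let $s\in H^0(X,L)$ and $\max|s|=1$. By Lemma~\ref{means},
\[
-\int_X\log|s|\,d\sigma\geq
\sum_{\gamma\in\cS}\frac mN\int_{-m/4}^{m/4}W_\gamma\,dp .
\]
By Lemma~\ref{integral}, each integral is at least
$\psi(b_\gamma,\theta_\gamma)-C-4/m$. Now use $m/N=1/\chi$ and
$\#\cS\leq3\chi/2$.
\qed

\medskip
The same bound holds with an $L^\beta$ norm in place of the maximum.

\begin{prop}\label{lowerbeta}
Let $m\geq\max(m_0,2/\beta)$, and let $s\in H^0(X,L)$ satisfy
$\int_X|s|^\beta d\sigma=1$. Then
\[
-\int_X\log|s|\,d\sigma\geq
\frac1\chi\sum_{\gamma\in\cS}\psi(b_\gamma,\theta_\gamma)-C_\beta .
\]
\end{prop}

{\bf Proof.} Put $u=\log|s|$ and
$J_\gamma=1+\int_{\mathcal C_\gamma}|s|^\beta dA$, so that
$\sum J_\gamma\leq C\chi$. Take $x\in\mathcal C_\gamma$ with
$|p|\leq m/8$, and consider the ball of radius $m^{-1/2}$ about a lift of
$x$ in the universal cover. By \eqref{gap} it projects into the collar.
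The projection is at most $(C/\kappa(x))$-to-one, since $\omega$ varies
by at most $C/\kappa(x)$ on the ball. The function
$u+2m\log\cosh(\frac12\dist(x,\cdot))$ is subharmonic there. The mean
value inequality and Jensen's inequality give
\begin{equation}\label{sub}
\kappa|s|^\beta\leq C_\beta mJ_\gamma\qquad(|p|\leq m/8).
\end{equation}

We have $\Delta\log\kappa=1$, and $d\log\kappa=0$ on $\gamma$. So the
metric $\kappa^{1/\beta}|\cdot|$ on $L$ over $A$ has constant curvature,
with $m$ replaced by $m'=m-1/\beta\geq m/2$, and it has the same holonomy
along $\gamma$. Let $p'$, $b'$ and $W'$ be the corresponding objects. The
set $\{|p'|\leq3\}$ lies in $\{|p|\leq m/8\}$. By \eqref{sub} and
Lemma~\ref{means}(2),
\[
\bar u\leq\frac1\beta\log\frac{C_\beta mJ_\gamma}\kappa-m'W'(p')
\qquad\text{on }E_\gamma=\{|p'|\leq2\}.
\]
Integrate, using $dA=dp'd\omega/m'$ and $\kappa\geq|p'|/m'$. Since
$\psi(b',\theta)\geq\psi(b,\theta)$, Lemma~\ref{integral} yields
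\[
\int_{E_\gamma}u\,dA\leq C_\beta J_\gamma
-2\pi\psi(b_\gamma,\theta_\gamma).
\]
Sum over $\gamma$, and use $u\leq|s|^\beta/\beta$ on the rest of $X$.
\qed

\section{A uniform upper bound}

In this section $m\geq m_0$. We construct a family of global sections
whose norms have a bounded sum, and whose largest norm is nearly as large
as Lemma~\ref{means} permits. Then we add them with random phases.

On the universal cover $\D$, the bundle $L$ is trivial with the norm
$|f(z)|(1-|z|^2)^m$. Its Bergman kernel with respect to $dA$ is
$\frac{2m-1}{4\pi}(1-z\bar w)^{-2m}$. The pointwise norm of this kernel
is $\frac{2m-1}{4\pi}\cosh^{-2m}(d/2)$, where $d=\dist(z,w)$. The
integral of the norm over $\{w:d\geq r\}$ is
\begin{equation}\label{tail}
\frac{2m-1}{m-1}\cosh^{2-2m}\frac r2\leq3\cosh^{-m}\frac r2 .
\end{equation}
So the Bergman projection $\Pi$ maps bounded measurable sections to
bounded holomorphic sections, with norm at most $3$. It fixes the bounded
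holomorphic sections, because the reproducing formula holds for all
holomorphic $f$ that are integrable against $(1-|z|^2)^{2m-2}$ times
Lebesgue measure \cite[Chapter 1]{HKZ}. It commutes with the deck
transformations, and therefore acts on sections over $X$ and over the
annular covers. By \eqref{tail}, for any finite family of bounded
sections $\phi_j$,
\begin{equation}\label{sum}
\sup\sum_j|\Pi\phi_j|\leq3\sup\sum_j|\phi_j| .
\end{equation}

\begin{lemma}\label{transfer}
Let $\tilde X$ be $\D$ or an annular cover of $X$, and let
$U\subset\tilde X$ be an open set which projects injectively to $X$. Let
$e$ be a holomorphic section over $\tilde X$ with $|e|\leq1$. Let $\phi$
be the section over $X$ which equals $e$ on the image of $U$ and is zero
elsewhere. Then $s=\Pi\phi\in H^0(X,L)$ satisfies
\[
|s-e|(x)\leq6\cosh^{-m}\big(\tfrac12\dist(x,\tilde X\setminus U)\big),
\qquad x\in\tilde X .
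\]
\end{lemma}

{\bf Proof.} On $\tilde X$ we have $s-e=\Pi(\phi-e)$. The section
$\phi-e$ is bounded by $2$ and vanishes on $U$. Apply \eqref{tail}.
\qed

\medskip
Let $X_0=\{x\in X:\inj(x)\geq15/\sqrt m\}$.

\begin{lemma}\label{thick}
There are finitely many $s_j\in H^0(X,L)$ with $\sum_j|s_j|\leq C$ on $X$
and $\max_j|s_j|\geq\frac12$ on $X_0$.
\end{lemma}

{\bf Proof.} Choose a maximal $m^{-1/2}$-separated set $\{x_j\}$ in
$X_0$. For a lift of $x_j$ there is a holomorphic section $e$ over $\D$
with $|e|=\cosh^{-2m}(d/2)$, where $d$ is the distance to the lift. Let
$s_j$ be given by Lemma~\ref{transfer} with $U=\{d<15/\sqrt m\}$. For
$d\leq m^{-1/2}$,
\[
|e|\geq\exp(-\tfrac14)>\frac34,\qquad
|s_j-e|\leq6\cosh^{-m}\frac7{\sqrt m}\leq\frac6{1+49/2}<\frac14 .
\]
This proves the lower bound. The balls of radius $\frac12m^{-1/2}$ about
the $x_j$ are embedded and disjoint, and any ball of radius
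$16m^{-1/2}$ has area at most $C/m$. So the images of the sets $U$ have
bounded overlap, and \eqref{sum} gives the upper bound.
\qed

\medskip
By \eqref{inj} and \eqref{coord}, the complement of $X_0$ is covered by
the sets
\[
D_\gamma=\{|p|\leq5\sqrt m\}\subset\mathcal C_\gamma,\qquad\gamma\in\cS .
\]
Their total measure satisfies
\begin{equation}\label{small}
\sum_{\gamma\in\cS}\sigma(D_\gamma)\leq15/\sqrt m .
\end{equation}
On $D_\gamma$ the function $\exp(-mW)$ may be extremely small. We
therefore need an estimate for the relative error in
Lemma~\ref{transfer}.

\begin{lemma}\label{thin}
For $\gamma\in\cS$ and $\nu\in\cN$, let $s_{\gamma,\nu}$ be given by
Lemma~\ref{transfer} with $e=e_\nu$ and $U=\{|p|<m/4\}$. Then
\[
|s_{\gamma,\nu}-e_\nu|\leq\tfrac12\exp(-mW(p))\qquad\text{on }D_\gamma .
\]
\end{lemma}

{\bf Proof.} Put $Q=m/8$ and $\eta=6\cosh^{-m}(1/8)$. By \eqref{gap},
$|s_{\gamma,\nu}-e_\nu|\leq\eta$ for $|p|\leq Q$. Take the Laurent
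expansion $s_{\gamma,\nu}-e_\nu=\sum_{\mu\in\cN}a_\mu e_\mu$ on $A$.
Cauchy's inequality on the circle $p=q$ gives
\begin{equation}\label{cauchy}
|a_\mu|\leq\eta\exp(mB(q,\mu)),\qquad|q|\leq Q .
\end{equation}
Let $|p|\leq5\sqrt m$. Then $|p|\leq Q/2$ because $m\geq m_0$. If
$|\mu|\leq Q$, take $q=\mu$ in \eqref{cauchy} to get
$|a_\mu e_\mu|\leq\eta\exp(-mW(p))$. If $\mu>Q$, take $q=Q$ and note that
\[
m\big(B(p,\mu)-B(Q,\mu)\big)
=mB(p,Q)+(\mu-Q)\int_p^Q\frac{m\,dq}{q^2+b^2}.
\]
Here $B(p,Q)\geq W(p)$. Since $b\leq m/2\pi$, the integral is at least
$mQ/(2Q^2+2b^2)\geq1$. So the terms with $\mu>Q$ contribute at most
$2\eta\exp(-mW(p))$, and so do those with $\mu<-Q$. Altogether,
\[
|s_{\gamma,\nu}-e_\nu|\leq(m/4+5)\,\eta\exp(-mW(p)),
\]
and $(m/4+5)\eta<\frac12$ for $m\geq m_0$.
\qed

\medskip
{\bf Proof of Theorem~\ref{bundle}.} The lower bound is
Proposition~\ref{lower}. For the upper bound, let $f_1,\dots,f_n$ consist
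of the sections $s_j$ of Lemma~\ref{thick} and the sections
$m^{-1/2}s_{\gamma,\nu}$ with $\gamma\in\cS$ and $|\nu|\leq6\sqrt m$.
The collars are disjoint, and each contributes at most $13\sqrt m$
sections. Hence $\sum_k|f_k|\leq C$ by \eqref{sum}. By
Lemmas~\ref{thick} and~\ref{thin},
\begin{equation}\label{maxf}
\max_k|f_k|\geq
\begin{cases}
\frac12m^{-1/2}\exp(-mW_\gamma)&\text{on }D_\gamma,\\
\frac12&\text{outside }\bigcup_\gamma D_\gamma .
\end{cases}
\end{equation}

Let $\xi_k$ be independent and uniformly distributed on the unit circle,
and put $s=\sum\xi_kf_k$. Then $|s|\leq C$ for every choice of the
$\xi_k$. The mean of $\log|\xi z+w|$ over $|\xi|=1$ is
$\log\max(|z|,|w|)$. Consequently
$\mathbb E\log|s(x)|\geq\log\max_k|f_k(x)|$ at every point $x$. By
Fubini's theorem, \eqref{maxf} and \eqref{small}, some choice of the
$\xi_k$ satisfies
\[
-\int_X\log|s|\,d\sigma\leq\log2+\frac{15\log\sqrt m}{\sqrt m}
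+\frac1\chi\sum_{\gamma\in\cS}\int_\R W_\gamma\,dp .
\]
Lemma~\ref{integral} finishes the proof.
\qed

\section{The choice of the line bundle}

With $h=\log(e+1/b)$, we have $\psi(b,0)=2\log h$ and
\begin{equation}\label{psibounds}
\max\big(2\log h,\ h+\log\theta\big)-C\leq\psi(b,\theta)\leq h+C .
\end{equation}
Indeed $\exp\psi=H^2+H\theta/b$. By \eqref{elem} this is at most
$h^2+1/b\leq C\exp h$. It is at least
$1+\theta/b\geq\frac\theta2\exp h$. Finally, \eqref{elem} and the
inequality $\log^2(1+x)\leq x$ give
$h^2\leq2H^2+2\theta/b\leq2\exp\psi$.

\medskip
{\bf Proof of Theorem~\ref{degree}.} Let $\cZ\subset\cS$, and let $Y$ be
a component of the complement of its geodesics. By Stokes' theorem, the
product of the holonomies of a bundle of degree $N$ along the oriented
boundary of $Y$ is $\exp(\pm2\pi iN\sigma(Y))$. By the Gauss--Bonnet
theorem, $\sigma(Y)\in\chi^{-1}\Z$.

Suppose that $\cZ$ is $N$-balanced, and take any $L_0$ of degree $N$.
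After orienting the geodesics, its holonomies define a character of the
free abelian group $\Z^{\cZ}$. The kernel of $\Z^{\cZ}\to H_1(X,\Z)$ is
generated by the boundaries $\partial Y$, on which the character is
trivial. Since $U(1)$ is divisible, the character is induced by a
character of $H_1(X,\Z)$. Tensoring $L_0$ with the inverse of the
corresponding flat unitary bundle, we get $L$ with $\theta_\gamma=0$ for
all $\gamma\in\cZ$. Theorem~\ref{bundle} and \eqref{psibounds} now give
the upper bound for $\Phi_N(X)$.

Conversely, given $L$ of degree $N$, let
$\cZ=\{\gamma\in\cS:\theta_\gamma<1/(2\chi^2)\}$. For each complementary
component $Y$, the distance from $N\sigma(Y)$ to $\Z$ is at most
$\sum_{\cZ}\theta_\gamma<1/\chi$, so it is zero. Thus $\cZ$ is
$N$-balanced. By \eqref{psibounds},
\[
\sum_{\gamma\in\cS}\psi(b_\gamma,\theta_\gamma)\geq
2\sum_{\gamma\in\cZ}\log h_\gamma
+\sum_{\gamma\in\cS\setminus\cZ}h_\gamma-C\chi\log g .
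\]
Together with Theorem~\ref{bundle} and \eqref{pl}, this gives the lower
bound.

The upper bound for $\Theta_{N,\beta}$ is immediate from the definitions.
The lower bound follows from Proposition~\ref{lowerbeta} and
Theorem~\ref{bundle}, applied to the bundle of the divisor $\sum y_j$.
\qed

\section{The packing constant in fixed genus}

In this section the positive constants $c$ and $C$ depend only on $g$.
Norms of functions are taken with respect to $\sigma$, and
$\cL=\log(e+1/\sys(X))$.

If $N\geq m_0\chi$, then $b_\gamma\geq\ell_\gamma$, and
Theorem~\ref{bundle} with \eqref{psibounds} gives $\Phi_N(X)\leq C\cL$.
For the remaining $N$ we repeat one point and get
$\Phi_N(X)\leq N\Phi_1(X)$. Hence
\begin{equation}\label{reduce}
\Phi_1(X)\leq\Phi(X)\leq C\big(\Phi_1(X)+\cL\big),
\end{equation}
and it suffices to estimate $\Phi_1(X)$.

\begin{lemma}\label{supbound}
Let $v$ be locally the sum of a subharmonic and a smooth function, and
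let $\Delta v\geq-F$ on $X$ for a constant $F\geq0$. Then
$\sup v\leq C(\|v\|_1+F\cL)$.
\end{lemma}

{\bf Proof.} At points with $\inj\geq\frac12$, the mean value inequality
gives $v\leq C(\|v\|_1+F)$. On a collar, $v+F\log\cosh\rho$ is
subharmonic and $0\leq\log\cosh\rho\leq C\cL$. Apply the maximum
principle.
\qed

\begin{prop}\label{upper1}
Let $y$ be a zero of a real eigenfunction $\varphi$ with eigenvalue
$\lambda_1$. Then $\max_xG(x,y)\leq C(\lambda_2^{-1}+\cL)$.
\end{prop}

{\bf Proof.} Let $u=G(\cdot,y)$. Since $\Delta u\geq-1$, by
Lemma~\ref{supbound} it is enough to bound $\|u\|_1$. The function $u$ is
orthogonal to the constants. It is also orthogonal to $\varphi$, because
$-\lambda_1\int u\varphi\,dA=2\pi\varphi(y)=0$.

Normalize $\|\varphi\|_2=1$. Lemma~\ref{supbound}, applied to
$\pm\varphi$, gives
\[
\|\varphi\|_\infty\leq C_1(1+\lambda_1\cL\|\varphi\|_\infty).
\]
If $2C_1\lambda_1\cL\leq1$, then $\|\varphi\|_\infty\leq2C_1$. In this
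case let $f$ be the projection of $\sign u$ onto the orthogonal
complement of $1$ and $\varphi$. Otherwise $\lambda_1^{-1}<2C_1\cL$, and
we let $f$ be $\sign u$ minus its mean. In both cases
$\|f\|_\infty\leq C$, $\|f\|_2\leq1$ and $\int uf\,d\sigma=\|u\|_1$.

Let $v$ be the solution of $\Delta v=f$ with mean zero. By the choice of
$f$,
\[
\|v\|_2\leq\max(\lambda_2^{-1},2C_1\cL).
\]
Lemma~\ref{supbound} then gives $\sup v\leq C(\lambda_2^{-1}+\cL)$.
Finally, $\|u\|_1=\int u\Delta v\,d\sigma=v(y)/\chi$.
\qed

\medskip
For the converse we use the following case of a theorem of Schoen,
Wolpert and Yau \cite{SWY}.

\begin{theorem}[Schoen--Wolpert--Yau]\label{swy}
If $g=2$, then $\lambda_2\geq c$. If $g\geq3$, then
$\lambda_2\geq c\,l_2$, where $l_2$ is the least total length of a family
of disjoint simple closed geodesics which cuts $X$ into three components.
\end{theorem}

\begin{prop}\label{lower1}
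For every $y\in X$ we have $\max_xG(x,y)\geq c(\lambda_2^{-1}+\cL)$.
\end{prop}

{\bf Proof.} Let $u=G(\cdot,y)$ and $K=\max u$. As $u$ has mean zero,
$\|u\|_1\leq2K$. So every smooth $v$ satisfies
\begin{equation}\label{test}
\Big|v(y)-\int_Xv\,d\sigma\Big|
=\chi\Big|\int_Xu\Delta v\,d\sigma\Big|
\leq2\chi K\|\Delta v\|_\infty .
\end{equation}
There is an embedded ball of radius $\frac18$ which misses $y$. A bump
function on this ball shows that $K\geq c$.

We next prove that $K\geq c/\lambda_2$. By Theorem~\ref{swy} and the
bound $K\geq c$, we may assume that $g\geq3$ and $l_2\leq1$. Take a family
which realizes $l_2$. The point $y$ lies in at most one of its collars,
and a collar meets at most two of the three components. So there is a
component $Y$ such that $y$ lies neither in $Y$ nor in the collar of a
boundary geodesic of $Y$.

Fix an even cut-off function $\zeta\geq0$, supported in
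$(-\frac14,\frac14)$ and equal to $1$ on $[-\frac18,\frac18]$. On each
collar between $Y$ and another component, replace the indicator function
of $Y$ by the function of $t$ which has the same boundary values and
satisfies
\[
\frac{dv}{dt}=\pm\tau\zeta(a\sinh\rho),\qquad
\frac1\tau=\int\zeta(a\sinh\rho)\,dt
\geq\frac2a\arctan\frac1{8a}.
\]
Since $\frac d{dt}(a\sinh\rho)=\kappa^2$, we have
$\Delta v=\pm\tau\zeta'(a\sinh\rho)$ there. The resulting smooth function
on $X$ satisfies $|\Delta v|\leq Cl_2$, $v(y)=0$, $v\geq0$, and
$v\geq\frac12$ on $Y$. As $\sigma(Y)\geq1/\chi$, inequality \eqref{test}
gives $K\geq c/l_2\geq c/\lambda_2$.

It remains to prove that $K\geq c\log(1/\ell)$ when a geodesic $\gamma$
has sufficiently small length $\ell$. Apply \S2 to the bundle of the
divisor $y$, for which $N=1$ and $m=1/\chi$. It has a section with
$\log|s|=u-K$. Put $P=m/4\leq\frac18$ and $D=K-\bar u$. Then
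\[
K\geq\int_{-P}^PD\,dp,\qquad D\geq mW .
\]
By symmetry we may assume that $y\notin\{0<p<P\}$. By Lemma~\ref{means}
there is then a single $\nu\in\cN$ such that $D(p)\geq mB(p,\nu)$ for
$0<p<P$. We distinguish three cases.

If $\nu\leq\sqrt b$, then for $P/2\leq p<P$,
\[
B(p,\nu)\geq\int_{2\sqrt b}^p\frac{q/2}{2q^2}\,dq
\geq\frac14\log\frac P{4\sqrt b}.
\]
If $\nu\geq\frac12$, then
\[
\int_0^PB(p,\nu)\,dp\geq\int_0^P\frac{q(\frac12-q)}{q^2+b^2}\,dq
\geq\frac38\log\frac Pb .
\]
If $\sqrt b<\nu<\frac12$, we use the other half of the collar. For
$\sqrt b\leq x\leq P$,
\[
B(-x,\nu)\geq\frac\nu b\arctan\frac xb\geq\frac1x,\qquad
B(-x,\nu-1)\geq\int_x^{2x}\frac{1/4}{2q^2}\,dq=\frac1{16x},
\]
so that $W(-x)\geq1/(16x)$. In each case
$\int_{-P}^PD\,dp\geq c\log(1/\ell)$.
\qed

\medskip
Theorem~\ref{order} follows from \eqref{reduce} and
Propositions~\ref{upper1} and~\ref{lower1}.

\section{One short geodesic}

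In this section we prove Theorem~\ref{onenode}. Constants may depend on
$g$ and $\eps$. Let $\gamma$ be the geodesic of length $\ell$. By
Theorems~\ref{order} and~\ref{swy} we may assume that $\ell$ is small.
For $N\geq m_0\chi$, Theorem~\ref{bundle} and \eqref{psibounds} give
\begin{equation}\label{goal}
\Phi_N(X)\leq\frac1\chi\log\frac1\ell+O(1).
\end{equation}
We have to prove \eqref{goal} for $N<m_0\chi$, and the reverse inequality
for $N=1$.

Write the collar as $\{|t|\leq T+2\}$ and put $Z=\{|t|\leq T\}$. Then
$Z=\{|p|\leq P\}$ with $P\asymp m$. From $\kappa=a/\cos(at)$ we get
\begin{equation}\label{kappa}
T\asymp\frac1\ell,\qquad
\frac1\kappa\asymp1+T-|t|\ \text{ on }Z,\qquad
(\log\kappa)''=\kappa^2 .
\end{equation}
From now on circle means are regarded as functions of $t$. The next lemma
is close to the estimates of Laurain and Rivi\`ere \cite{LR}.

\begin{lemma}\label{osc}
Let $N<m_0\chi$ and $u=\sum_{j=1}^NG(\cdot,y_j)$. Then
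$u\leq\bar u+O(1)$ on $Z$. If $Y$ is the component of $X\setminus Z$
adjacent to the circle $t=\pm T$, then both $\sup_Yu$ and the mean of $u$
over $Y$ are equal to $\bar u(\pm T)+O(1)$.
\end{lemma}

{\bf Proof.} In this proof we use a conformal metric which is hyperbolic
outside the collar and equal to $dt^2+d\omega^2$ on $\{|t|\leq T+1\}$. It
can be chosen with bounded curvature and with injectivity radius bounded
below. In this metric $\Delta u\geq-C$, and $\Delta u$ has total
variation at most $4\pi N$.

Let $U\subset U'$ be concentric balls of radii $R$ and $R+1$. Let $f$ be
supported in $U$, with mean zero and $|f|\leq2$. Solve $\Delta v=f$ with
$\int_{U'}v=0$. By the Poincar\'e inequality on $U'$,
\[
\|\nabla v\|^2_{L^2(X)}=-\int fv\leq C_R\|v\|_{L^2(U')}
\leq C_R'\|\nabla v\|_{L^2(X)} .
\]
So $v$ is bounded in $L^2(U')$. It is then bounded on $\bar U$ by
interior estimates, and on $X$ by the maximum principle. Hence
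$|\int uf|=|\int v\Delta u|\leq C_R$. Let $u_U$ be the mean of $u$ on
$U$, and take for $f$ the function $\sign(u-u_U)$ minus its mean on $U$.
We obtain $\int_U|u-u_U|\leq C_R$.

By the mean value inequality, $u\leq u_U+C_R$ on the concentric ball of
radius $R-1$. If $|t_1|\leq T$ and $U$ contains $\{|t-t_1|\leq1\}$, then
$\bar u-u_U$ is bounded in $L^1$ on this interval and $\bar u''\geq-C$.
Therefore $\bar u(t_1)=u_U+O(1)$. The lemma follows, because these
cylinders and the components of $X\setminus Z$ have bounded diameter.
\qed

\medskip
{\bf Proof of Theorem~\ref{onenode}.} Let $N<m_0\chi$. We shall choose
the points so that, for some constant $U_0$,
\begin{equation}\label{profile}
\bar u=U_0-mV(p)+O(1)\ \text{ on }Z,\qquad
V(p)=\min_{\nu\in I}B(p,\nu).
\end{equation}
Here $I=\{-\nu_-,\dots,\nu_+\}$ is a progression with difference $1$, and
$c\leq\nu_\pm\leq1$.

Suppose that $\gamma$ does not separate. Put one point on $\gamma$ and
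the others outside $Z$. For some $\nu$ we have $\bar u'=\nu-p$ on $(0,T)$
and $\bar u'=\nu-1-p$ on $(-T,0)$. By Lemma~\ref{osc},
\[
(2\nu-1)T=\bar u(T)-\bar u(-T)=O(1),
\]
so $\frac14\leq\nu\leq\frac34$. By \eqref{slope},
$\bar u=\max\big(c_+-mB(p,\nu),\,c_--mB(p,\nu-1)\big)$ on $Z$. Since
$B(P,\nu)$ and $B(-P,\nu-1)$ are bounded, $c_\pm=\bar u(\pm T)+O(1)$.
This gives \eqref{profile} with $I=\{\nu-1,\nu\}$.

Suppose that $\gamma$ separates $X$ into $X_+$ and $X_-$, labeled by the
sign of $t$. Write $N\sigma(X_\pm)=n_\pm+\nu_\pm$, with integers
$n_\pm\geq0$ and $1/\chi\leq\nu_\pm\leq1$. The function $V$ has
$\nu_++\nu_-\in\{1,2\}$ corners. For small $\ell$ they lie in the
interior of $Z$, because $B(\pm P,\pm\nu_\pm)$ is bounded while
$B(\pm P,0)\to\infty$. Put $n_\pm$ points in $X_\pm\setminus Z$, and one
point on the circle over each corner. Green's formula on
$X_+\setminus Z$ gives $\bar u'(T)=\nu_+-P$. By \eqref{slope},
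$\bar u+mV$ is constant on $Z$, so \eqref{profile} holds.

In both cases Lemma~\ref{osc} gives
\[
\max u\leq U_0+O(1),\qquad
0=\int_Xu\,d\sigma=U_0-\frac1\chi\int_{-P}^PV\,dp+O(1).
\]
On $[-\nu_-,\nu_+]$ the function $V$ is the function $W$ of the
progression $\nu_++\Z$, and on the rest of $[-P,P]$ it is bounded. By
Lemma~\ref{integral} and \eqref{psibounds},
$\int_{-P}^PV\,dp\leq\log(1/\ell)+O(1)$. This proves \eqref{goal}.

Now let $N=1$, so that $m=1/\chi$. If $\gamma$ separates, then every
bundle of degree one has $\theta_\gamma=\min\sigma(X_\pm)\geq1/\chi$.
Proposition~\ref{lower} and \eqref{psibounds} give
$\Phi_1(X)\geq\chi^{-1}\log(1/\ell)-O(1)$.

If $\gamma$ does not separate, let $u=G(\cdot,y)$ for an arbitrary $y$,
and let $U_0$ be the mean of $u$ over $X\setminus Z$. Put $t_0=t(y)$ if
$y\in Z$, and $t_0=-T$ otherwise. By symmetry we may assume $t_0\leq0$.
Let
\[
k(t)=\frac{(T+\min(t,t_0))(T-\max(t,t_0))}{2T}
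\]
be the Dirichlet Green function of $[-T,T]$ with pole $t_0$. By
\eqref{kappa}, the function $\bar u+m\log\kappa+k$ is affine. By
Lemma~\ref{osc}, its values at $\pm T$ are $U_0+O(1)$. Hence
\begin{equation}\label{last}
\bar u=U_0-m\log\kappa-k+O(1)\qquad\text{on }Z .
\end{equation}
On $Z$ the measure $\sigma$ becomes $m\kappa^2dt$. By \eqref{kappa},
\[
\int_{-T}^T\kappa^2\log\kappa\,dt=O(1),\qquad
\int_{-T}^Tk\kappa^2dt=\log\frac{\kappa(T)}{\kappa(t_0)}=\log d+O(1),
\]
where $d=1+T+t_0$. Since $u$ has mean zero, $U_0=m\log d+O(1)$. At
$t_1=T-T/d\geq0$ we have $k(t_1)\leq\frac12$ and
$1/\kappa(t_1)\geq cT/d$. So \eqref{last} gives
\[
\max u\geq\bar u(t_1)\geq m\log d+m\log\frac Td-O(1)
=\frac1\chi\log\frac1\ell-O(1).
\]
\qed

\end{document}
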